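\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\lnf}{\preceq^{NF}_{\lambda^+}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title[Tameness and Non-forking Amalgamation]{Tameness and Non-forking Amalgamation: A Short Proof of Jarden's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-good non-forking $\lambda$-frame with conjugation and enough uniqueness triples induces an order $\lnf$ on the models of cardinality $\lambda^+$. Jarden proved that, given tameness and amalgamation over saturated models, this order agrees on the saturated models with the order of the class.

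We prove this theorem directly from the axioms of non-forking amalgamation. The relation $\prec^+_{\lambda^+}$, its game, the order on pairs of models and the construction of length $\lambda^{++}$ are not needed. The saturated extension required at each step is a copy of a model already at hand, and the element to be added is the least available ordinal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shelah's good $\lambda$-frames \cite[II]{Sh} describe abstract elementary classes (AECs) whose models of cardinality $\lambda$ behave like those of a superstable theory. There are two standard ways of passing from such a frame to a frame in $\lambda^+$. Shelah keeps only the saturated models and replaces the order $\preceq$ of the class by a stronger order, $\lnf$, defined from non-forking amalgamation. Jarden and Shelah \cite{JS} extended this method to semi-good frames. The other way keeps $\preceq$, at the price of assuming amalgamation and tameness.

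Jarden showed that under the assumptions of the second method, the first does not change the order after all. Write $K^{sat}$ for the class of models that are saturated in $\lambda^+$ over $\lambda$.

\begin{theorem}[{Jarden \cite[Theorem 7.15]{Ja}}]\label{main}
Suppose:
\begin{enumerate}
\item $K$ is categorical in $\lambda$,
\item $\s=(K,\preceq,S^{bs},\downarrow)$ is a semi-good non-forking $\lambda$-frame,
\item $\s$ has the conjugation property,
\item $\s$ has the existence property for uniqueness triples,
\item each member of $K^{sat}$ is an amalgamation base and
\item $(\lambda,\lambda^+)$-tameness holds for non-forking types over saturated models.
\end{enumerate}
Then for all $M,M^+\in K^{sat}$,
$$M\preceq M^+ \iff M\lnf M^+.$$
\end{theorem}

As in \cite[Remark 2.22]{Ja}, types over saturated models are compared in $K^{sat}$; see Section \ref{sec:tame}.

The proof in \cite{Ja} uses tameness to move an element of $M^+$ into a $\lnf$-extension of $M$, and repeats this until nothing is left. We keep this plan, which appears already in \cite{Ja0} under amalgamation and tameness for all models of cardinality $\lambda^+$. The difficulty in Theorem \ref{main} is that (5) and (6) apply only to saturated models. To stay among them, Jarden uses a further relation, $\prec^+_{\lambda^+}$, and a winning strategy in a game of length $\lambda^+$, quoting \cite[Theorems 7.1.10 and 7.1.12]{JS}. To show that the process ends, he orders pairs of models and rules out an increasing sequence of $\lambda^{++}$ pairs. Vasey's later strengthening of the theorem \cite[Theorem 5.15]{Va} also goes through Jarden's order on pairs.

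Our proof differs in two places.
\begin{enumerate}
\item We do not construct a new saturated extension. Given saturated models $N\preceq P$, we move $N$ inside $P$ until it is a $\lnf$-submodel. Tameness moves it back, and the resulting \emph{copy of $P$} is the extension we need (Proposition \ref{step}). This removes $\prec^+_{\lambda^+}$, the game and the theory behind them.
\item We let the elements of all models be ordinals below $\lambda^+$, and always add the least element whose type is basic. After $\lambda^+$ steps no element remains. This removes the order on pairs and the cardinal $\lambda^{++}$. The rule is a form of the bookkeeping familiar from constructions of universal extensions (compare \cite[II.1.16]{Sh}).
\end{enumerate}

The only theorem about frames that we quote without proof is the existence of the relation $NF$ on $K_\lambda$ (Fact \ref{NF}), which is needed to define $\lnf$ at all. Facts \ref{sat} and \ref{dense} and Proposition \ref{chains} are known, and the original proof relies on them too. We include their short proofs so that the whole argument can be checked here.

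Sections \ref{sec:frames} and \ref{sec:tame} contain the background on frames and tameness. Section \ref{sec:NF} treats $\lnf$-increasing chains, and Section \ref{sec:proof} proves the theorem.

\section{Non-forking Frames}\label{sec:frames}

The letters $A,B,C,D$ denote models in $K_\lambda$, and $M,N,P,Q$ denote models in $K_{\lambda^+}$. Embeddings are $\preceq$-embeddings. A \emph{chain} is a $\preceq$-increasing continuous sequence, possibly with repetitions. A \emph{filtration} of $N$ is a chain of length $\lambda^+$ in $K_\lambda$ with union $N$. The model $N$ is \emph{saturated} if it realizes every type over every $A\preceq N$.

\begin{hypothesis}
Throughout, $\s$ is a semi-good non-forking $\lambda$-frame \cite[Definition 2.1.3]{JS}.
\end{hypothesis}

We use the following parts of the definition. $(K,\preceq)$ is an AEC with LST-number at most $\lambda$ and amalgamation in $\lambda$. Basic types are non-algebraic. Being basic and non-forking are preserved by isomorphisms. If $p\in S(B)$ does not fork over $A$, then $p$ and $p\restriction A$ are basic. Moreover:
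\begin{itemize}
\item \emph{Density:} if $A\prec B$, then some element of $B$ has a basic type over $A$.
\item \emph{Monotonicity:} if $A\preceq B\preceq C$ and $p\in S(C)$ does not fork over $A$, then neither does $p\restriction B$.
\item \emph{Extension and uniqueness:} if $A\preceq B$, then each basic type over $A$ has exactly one extension to $B$ that does not fork over $A$.
\item \emph{Local character:} if $\delta<\lambda^+$ is a limit ordinal and $\langle A_i:i\le\delta\rangle$ is a chain, then each basic type over $A_\delta$ does not fork over some $A_i$, $i<\delta$.
\end{itemize}

\begin{definition}
Let $A\preceq N\preceq P$ and $a\in P$. The type $\tp(a,N,P)$ \emph{does not fork over $A$} if $\tp(a,C,P)$ does not fork over $A$ whenever $A\preceq C\preceq N$. It is \emph{basic} if this holds for some $A$. In that case $a\notin N$.
\end{definition}

By monotonicity, it is enough to let $C$ range over unboundedly many members of one filtration of $N$.

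The next fact is contained in \cite[II.1.14]{Sh} and \cite[Theorem 2.5.8]{JS}, and the proof is the standard one.

\begin{fact}\label{sat}
For $N\in K_{\lambda^+}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $N$ is saturated,
\item $N$ realizes all basic types over the members of some filtration of $N$,
\item whenever $A\preceq N$ and $A\preceq B$, the model $B$ embeds into $N$ over $A$.
\end{enumerate}
\end{fact}

\begin{proof}
Only (b)$\Rightarrow$(c) needs an argument. By (b) and extension, $N$ realizes every basic type over every $C\preceq N$. We build chains of models $C_i\preceq N$ and $B_i$, and increasing embeddings $h_i:C_i\to B_i$, for $i<\lambda^+$. Start with the inclusion $A\to B$ and take unions at limits. If $h_i$ is onto, then $h_i^{-1}\restriction B$ is as required. Otherwise pick $b_i\in B_i$ with a basic type over $h_i[C_i]$. The preimage of this type is realized in $N$, so by amalgamation in $\lambda$ we can choose $h_{i+1}$ with $b_i$ in its range. If the construction never stops, the $b_i$ are distinct, and by Fodor's lemma $\lambda^+$ of them lie in a single $B_j$. This is impossible.
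\end{proof}

\begin{remark}\label{satext}
If $N\preceq P$ and $N$ is saturated, then $P$ has a saturated extension. Indeed, applying (c) along a filtration of $P$ that starts inside $N$, we embed $P$ into $N$.
\end{remark}

When the universe of $N$ is a subset of $\lambda^+$, we write
$$N^\alpha=N\cap\alpha\qquad(\alpha<\lambda^+).$$
Every filtration $\langle A_\alpha:\alpha<\lambda^+\rangle$ of $N$ satisfies $A_\alpha=N^\alpha$ on a club.

\begin{fact}[{\cite[Theorem 2.6.8]{JS}}]\label{dense}
If $N\prec P$, then $\tp(a,N,P)$ is basic for some $a\in P$.
\end{fact}

\begin{proof}
We may assume $P\subseteq\lambda^+$. Take a club $E$ along which the $N^\alpha$ and the $P^\alpha$ form filtrations with $N^\alpha\prec P^\alpha$. For each limit point $\delta$ of $E$, density and local character give $a_\delta\in P^\delta$ and $\gamma_\delta\in E\cap\delta$ such that $\tp(a_\delta,N^\delta,P)$ does not fork over $N^{\gamma_\delta}$. Both $a_\delta$ and $\gamma_\delta$ are below $\delta$, so they take constant values $a,\gamma$ on a stationary set. Then $\tp(a,N,P)$ does not fork over $N^\gamma$.
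\end{proof}

\section{Tameness over Saturated Models}\label{sec:tame}

For $N\preceq P,Q$ and $a\in P$, $b\in Q$, write $(N,P,a)E^*(N,Q,b)$ if $P$ and $Q$ have an amalgam over $N$ that identifies $a$ with $b$. Equality of types over a saturated model is the transitive closure of $E^*$ on triples whose models are saturated. Clause (6) of Theorem \ref{main} says that two types over a saturated $N$ are equal if, for some $A\preceq N$, neither forks over $A$ and their restrictions to $A$ are equal.

Under Clause (5), $E^*$ is already transitive on these triples. For if two triples are $E^*$-related to $(N,Q,b)$, we can amalgamate the two witnessing models over the saturated model $Q$. So (5) and (6) give:

\begin{itemize}
\item[$(*)$] Let $N,P,Q$ be saturated and $A\preceq N\preceq P,Q$. Suppose that $\tp(a,N,P)$ and $\tp(b,N,Q)$ do not fork over $A$, and that $\tp(a,A,P)=\tp(b,A,Q)$. Then there are $P'\succeq P$ and an embedding $g:Q\to P'$ over $N$ with $g(b)=a$.
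\end{itemize}

\begin{remark}
We use (5) and (6) only through $(*)$. The original proof likewise uses them only through \emph{strong} tameness for non-forking types over saturated models \cite[Propositions 3.15 and 3.16]{Ja}, which is $(*)$ with $P$ and $Q$ not required to be saturated.

Equality of types in $K^{sat}$ is identified in \cite[Remark 2.22]{Ja} with equality in $K$, where a sequence of $E^*$-steps may pass through unsaturated models. This identification is immediate if $K_{\lambda^+}$ has amalgamation. We do not prove it in general, and take the computation in $K^{sat}$ as the meaning of (6).
\end{remark}

\section{The Relation $\lnf$ and its Chains}\label{sec:NF}

Clauses (1), (3) and (4) of Theorem \ref{main} serve only to provide the relation $NF$. We list the properties of it that we use.

\begin{fact}[{\cite[Theorem 5.5.4]{JS}}]\label{NF}
Under Clauses (1)--(4) of Theorem \ref{main}, the non-forking amalgamation relation $NF$ of $\s$, a $4$-ary relation on $K_\lambda$, satisfies:
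\begin{enumerate}[(a)]
\item $NF(A,B,C,D)$ implies $A\preceq B\preceq D$ and $A\preceq C\preceq D$. It is preserved by isomorphisms and is symmetric in $B$ and $C$.
\item Monotonicity: suppose $NF(A,B,C,D)$, $A\preceq B'\preceq B$ and $B',C\preceq D'$. If $D'\preceq D$ or $D\preceq D'$, then $NF(A,B',C,D')$.
\item Extension: if $A\preceq B,C$ and $B\cap C=A$, then $NF(A,B,C,D)$ for some $D$.
\item Long transitivity: let $\langle A_i:i\le\gamma\rangle$ and $\langle B_i:i\le\gamma\rangle$ be chains, $\gamma<\lambda^+$. If $NF(A_i,A_{i+1},B_i,B_{i+1})$ for all $i<\gamma$, then $NF(A_0,A_\gamma,B_0,B_\gamma)$.
\item If $NF(A,B,C,D)$ and $\tp(b,A,B)$ is basic, then $\tp(b,C,D)$ does not fork over $A$.
\end{enumerate}
\end{fact}

\begin{hypothesis}\label{hypNF}
From now on, $NF$ is a relation satisfying (a)--(e).
\end{hypothesis}

We use (a) without comment.

\begin{definition}[{\cite[Definitions 6.6 and 6.9]{Ja}}]
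$M\lnf N$ means that $M\preceq N$ and there are filtrations $\langle A_\alpha:\alpha<\lambda^+\rangle$ of $M$ and $\langle B_\alpha:\alpha<\lambda^+\rangle$ of $N$ with $NF(A_\alpha,B_\alpha,A_{\alpha+1},B_{\alpha+1})$ for all $\alpha$.
\end{definition}

The relation $\lnf$ is reflexive, since (c) and (b) give $NF(A,A,C,C)$ whenever $A\preceq C$. If $M\preceq N\subseteq\lambda^+$, then $M\lnf N$ holds exactly when there is a club $E$ such that
$$NF(M^\alpha,N^\alpha,M^\beta,N^\beta)\quad\text{for all }\alpha<\beta\text{ in }E.$$
In one direction, enumerate $E$. In the other, take a club on which $A_\alpha=M^\alpha$ and $B_\alpha=N^\alpha$, and apply long transitivity. We say that $E$ \emph{witnesses} $M\lnf N$.

The following proposition is the part of \cite[Proposition 6.1.6 and Theorem 7.1.18]{JS} that we need; it goes back to \cite[II.7]{Sh}.

\begin{proposition}\label{chains}
Let $0<\delta\le\lambda^+$, and let $\langle N_i:i\le\delta\rangle$ be a chain with $N_i\lnf N_{i+1}$ for all $i<\delta$. Then:
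\begin{enumerate}
\item $N_0\lnf N_\delta$.
\item If $\delta<\lambda^+$ is a limit ordinal and $N_i$ is saturated for all $i<\delta$, then $N_\delta$ is saturated.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $N_\delta\subseteq\lambda^+$.

(1) Let $E_i$ witness $N_i\lnf N_{i+1}$, and write $\alpha'=\min(\alpha,\delta)$. There is a club $E$ of ordinals $\alpha>0$ such that
$$\alpha\in\bigcap_{i<\alpha'}E_i\qquad\text{and}\qquad N_{\alpha'}^\alpha=N_\delta^\alpha.$$
If $\delta<\lambda^+$, take the part of $\bigcap_{i<\delta}E_i$ above $\delta$. If $\delta=\lambda^+$, take the nonzero points of the diagonal intersection that are closed under the map $x\mapsto\min\{i:x\in N_i\}$ on $N_\delta$.

For $\alpha\in E$, the sequence $\langle N_i^\alpha:i\le\alpha'\rangle$ is thus a chain in $K_\lambda$ ending with $N_\delta^\alpha$. Let $\alpha<\beta$ be in $E$. Then $NF(N_i^\alpha,N_{i+1}^\alpha,N_i^\beta,N_{i+1}^\beta)$ for all $i<\alpha'$, so long transitivity gives $NF(N_0^\alpha,N_\delta^\alpha,N_0^\beta,N_{\alpha'}^\beta)$. By monotonicity we may enlarge the last model to $N_\delta^\beta$. Hence $E$ witnesses $N_0\lnf N_\delta$.

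(2) By (1), and since $|\delta|\le\lambda$, a single club $E$ witnesses $N_i\lnf N_\delta$ for all $i<\delta$. By Fact \ref{sat}, it is enough to realize each basic type $p$ over $N_\delta^\alpha$, for $\alpha\in E$. By local character, $p$ does not fork over $N_i^\alpha$ for some $i<\delta$. Let $b\in N_i$ realize $p\restriction N_i^\alpha$, and take $\beta\in E$ above $\alpha$ and $b$. Since $NF(N_i^\alpha,N_i^\beta,N_\delta^\alpha,N_\delta^\beta)$, the type of $b$ over $N_\delta^\alpha$ does not fork over $N_i^\alpha$, by Fact \ref{NF}(e). By uniqueness, this type is $p$.
\end{proof}

\section{The Equivalence of $\preceq$ and $\lnf$}\label{sec:proof}

We first add a single element. This is the only place where tameness is used.

\begin{proposition}\label{step}
Suppose:
\begin{enumerate}
\item $(*)$ holds,
\item $N$ is saturated and $N\preceq P$, and
\item $\tp(a,N,P)$ is basic.
\end{enumerate}
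Then there are $P'\succeq P$ and a saturated $N'\preceq P'$ such that $N\lnf N'$ and $a\in N'$.
\end{proposition}

\begin{proof}
By Remark \ref{satext}, we may assume that $P$ is saturated. Enumerate $P$ as $\{c_\alpha:\alpha<\lambda^+\}$. Take a filtration $\langle A_\alpha:\alpha<\lambda^+\rangle$ of $N$ such that $\tp(a,N,P)$ does not fork over $A_0$. We choose a chain of models $B_\alpha\preceq P$ and increasing embeddings $f_\alpha:A_\alpha\to B_\alpha$ such that
$$c_\alpha\in B_{\alpha+1}\qquad\text{and}\qquad NF(f_\alpha[A_\alpha],B_\alpha,f_{\alpha+1}[A_{\alpha+1}],B_{\alpha+1}).$$
Let $B_0$ contain $A_0\cup\{a\}$, let $f_0$ be the inclusion, and take unions at limits. At a successor step, Fact \ref{NF}(c), applied to a copy of $A_{\alpha+1}$, gives $D$ and an embedding $f_{\alpha+1}:A_{\alpha+1}\to D$ extending $f_\alpha$ with $NF(f_\alpha[A_\alpha],B_\alpha,f_{\alpha+1}[A_{\alpha+1}],D)$. By Fact \ref{sat}, $D$ embeds into $P$ over $B_\alpha$, so we may assume $D\preceq P$. By monotonicity, any $B_{\alpha+1}\preceq P$ containing $D\cup\{c_\alpha\}$ will do.

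Put $f=\bigcup_\alpha f_\alpha$. Then $f[N]\lnf P$ by definition. Long transitivity gives $NF(A_0,B_0,f[A_\alpha],B_\alpha)$ for all $\alpha$. So by Fact \ref{NF}(e), $\tp(a,f[N],P)$ does not fork over $A_0$.

Extend $f^{-1}$ to an isomorphism from $P$ onto some $Q$, and let $b$ be the image of $a$. This isomorphism fixes $A_0$ pointwise. Hence $Q$ is saturated, $N\lnf Q$, the type $\tp(b,N,Q)$ does not fork over $A_0$, and $\tp(b,A_0,Q)=\tp(a,A_0,P)$. By $(*)$, there are $P'\succeq P$ and an embedding $g:Q\to P'$ over $N$ with $g(b)=a$. Take $N'=g[Q]$.
\end{proof}

\begin{theorem}\label{general}
Suppose:
\begin{enumerate}
\item Hypothesis \ref{hypNF} and $(*)$ hold,
\item $M$ is saturated and
\item $M\preceq M^+\in K_{\lambda^+}$.
\end{enumerate}
Then $M\lnf M^+$.
\end{theorem}

\begin{proof}
Partition $\lambda^+$ into sets $U_i$, $i<\lambda^+$, each of cardinality $\lambda^+$. We may assume $M^+\subseteq U_0$. We build chains $\langle N_i:i<\lambda^+\rangle$ and $\langle P_i:i<\lambda^+\rangle$, starting with $N_0=M$ and $P_0=M^+$, such that
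$$N_i\in K^{sat},\qquad N_i\lnf N_{i+1},\qquad N_i\preceq P_i\subseteq\bigcup_{j\le i}U_j.$$
At limits take unions; saturation is preserved by Proposition \ref{chains}(2). Given $N_i$ and $P_i$, let $a_i$ be the \emph{least} ordinal in $P_i$ whose type over $N_i$ is basic. Proposition \ref{step} gives $N_{i+1}$ and $P_{i+1}$ with $a_i\in N_{i+1}$, and we rename the elements of $P_{i+1}-P_i$ so that they lie in $U_{i+1}$. If there is no such ordinal, leave both models unchanged. The $a_i$ that are defined are distinct, because $a_i\in N_{i+1}-N_i$.

Let $N\preceq P$ be the unions of the two chains. We claim that $N=P$. If not, Fact \ref{dense} gives $a\in P$ and $A\preceq N$ such that $\tp(a,N,P)$ does not fork over $A$. For all large $i<\lambda^+$ we have $A\preceq N_i$ and $a\in P_i$. For these $i$ the type $\tp(a,N_i,P_i)$ is basic, so $a_i$ is defined and $a_i\le a$. This gives $\lambda^+$ distinct ordinals that are at most $a$, contradicting $a<\lambda^+$.

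Thus $M\preceq P_0\preceq N$, and $M\lnf N$ by Proposition \ref{chains}(1). Take a club $E$ witnessing $M\lnf N$ along which the $P_0^\alpha$ form a filtration of $P_0$. By coherence, $M^\alpha\preceq P_0^\alpha\preceq N^\alpha$ for $\alpha\in E$. So for $\alpha<\beta$ in $E$, monotonicity turns $NF(M^\alpha,N^\alpha,M^\beta,N^\beta)$ into $NF(M^\alpha,P_0^\alpha,M^\beta,P_0^\beta)$. Hence $M\lnf P_0=M^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clauses (1)--(4) give Hypothesis \ref{hypNF} by Fact \ref{NF}, and Clauses (5) and (6) give $(*)$. So $M\preceq M^+$ implies $M\lnf M^+$ by Theorem \ref{general}. The converse is part of the definition of $\lnf$.
\end{proof}

\begin{remark}
The same argument proves \cite[Theorem 7.8]{Ja}: if amalgamation and tameness for non-forking types hold over all models in $K_{\lambda^+}$, then $\preceq$ and $\lnf$ agree on all of $K_{\lambda^+}$. In that case $(*)$ holds for arbitrary $N$, so the $N_i$ need not be saturated and Proposition \ref{chains}(2) can be dropped. Remark \ref{satext} is replaced by the existence of saturated extensions in a semi-good frame, which follows from \cite[Theorem 2.5.8]{JS} and Fact \ref{sat}(c).
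\end{remark}

\end{document}
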